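\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hg}{\hat\gamma}
\newcommand{\ha}{\hat\alpha}
\newcommand{\nr}[1]{[\![#1]\!]}

\begin{document}

\title{The critical temperature in translation-invariant\\ BCS--Hartree--Fock theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
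We consider the translation-invariant BCS functional with the direct and exchange energies included. For a large class of stable interactions of short but fixed range, we prove that the system is superfluid if and only if the temperature lies below a single critical value. No condition on the scattering length is needed. In the absence of narrow resonances the transition is continuous and is located by a linear criterion. In the BCS--BEC crossover we also prove uniqueness of the minimizer and compute the leading finite-range correction to the critical temperature. For general stable interactions a critical temperature need not exist: we construct a system that is normal at zero temperature and superfluid at a positive one.
\end{abstract}

\section{Introduction and Main Results}

In the BCS theory of superfluidity \cite{BCS,Leggett}, the free energy of a Fermi gas is minimized over translation-invariant quasi-free states, and of the three interaction terms only the pairing term is kept. Hainzl, Hamza, Seiringer and Solovej \cite{HHSS} showed that pairing then occurs precisely below one critical temperature, which is determined by the spectrum of a linear operator; see \cite{HS} for a review. Their argument rests on the monotonicity of an effective kinetic energy in the temperature and in the gap. This monotonicity is lost when the direct and exchange terms are restored, because the dispersion relation then depends on the state.

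The functional with all three terms was studied by Br\"aunlich, Hainzl and Seiringer \cite{BHS}. They considered potentials whose range $\ell$ tends to zero and whose scattering length has a negative limit. Under ten assumptions they derived the gap equation of a contact interaction with a shifted chemical potential. They also found two temperatures, with a common limit as $\ell\to0$, such that the system is superfluid below the first and normal above the second. Whether a critical temperature exists at fixed $\ell$ was left open, and to our knowledge it has remained so. The same limit is treated without direct and exchange terms in \cite{BHS-gap}, and for the two-body problem in \cite{BHS-delta}.

In this paper we answer the question. For short-range potentials the answer is positive, under weaker assumptions than those of \cite{BHS} and for every scattering length. We extend the derivation of the gap equation to positive and infinite scattering length, and we obtain the optimal rate of convergence of the critical temperature. For general stable potentials the answer is negative.

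Our proof of the first result replaces the missing monotonicity by a thermodynamic inequality: a superfluid minimizer has less entropy than the normal state. We also use a scalar version of the relative entropy identity of \cite{FHSS}. That identity was used in \cite{DGHL} to prove uniqueness of BCS minimizers near the critical temperature; for $\hat V\le0$ see also \cite{HL}. The idea of regularizing the gap equation with the two-body scattering solution is taken from the physics literature \cite{Leggett}, as is the picture of a narrow resonance as a weakly coupled molecule \cite{GR}. Failure of the linear criterion was recently proved in a different model, the spin-imbalanced BCS functional \cite{LR}. Re-entrant pairing has been discussed for hot nuclei \cite{Dong}.

\subsection{The Model}

We use the setting of \cite{BHS}. The Fourier transform is unitary, $\|\cdot\|$ is the $L^2$ norm, and functions of $p$ act as Fourier multipliers. A state is a matrix function on $\R^3$,
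\[
\Gamma(p)=\begin{pmatrix}\hg(p)&\ha(p)\\ \overline{\ha(p)}&1-\hg(-p)\end{pmatrix},\qquad 0\le\Gamma\le1,
\]
with $\ha$ even and $\int(1+p^2)\hg<\infty$. Since $|\ha|^2\le\hg(1-\hg)$, we have $\alpha\in H^1$. For a real even potential $V$, a chemical potential $\mu$ and a temperature $T\geq 0$, the BCS-HF functional is
\begin{equation}\label{F}
\F_T(\Gamma)=\int(p^2-\mu)\hg+\int V|\alpha|^2-TS(\Gamma)-\int V|\gamma|^2+2\gamma(0)^2\int V,
\end{equation}
where $S(\Gamma)=-\int\tr\Gamma\ln\Gamma$. With
\[
W=2(2\pi)^{-3/2}\big(2\hat V(0)-\hat V\big),\qquad g=W(0),\qquad\rho=\int\hg,
\]
the last two terms of \eqref{F} add up to $g\rho^2-\int V|\gamma|^2=\frac12\langle\hg,W*\hg\rangle$.

We call $V$ \emph{stable} if $\|\hat V\|_\infty\le2\hat V(0)$. For stable $V\in L^1\cap L^{3/2}$, the functional has a minimizer for all $\mu\in\R$ and $T\ge0$ \cite[Proposition 1]{BHS}. The same proof gives a minimizer among the states with $\alpha=0$, called a \emph{normal state}. The system is \emph{superfluid} if no normal state minimizes $\F_T$. To a state we associate its dispersion relation and its gap function,
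\[
\xi=p^2-\mu+W*\hg,\qquad\Delta=2\widehat{V\alpha}.
\]
Finally, we write
\[
f(\xi)=\frac1{1+\ee^{\xi/T}},\qquad K(\xi,D)=\frac{E}{\tanh(E/2T)},\qquad E=\sqrt{\xi^2+D^2},
\]
with the usual limits at $T=0$.

\subsection{Main Results}

We do not need a sequence of potentials. The results hold uniformly in the following class.

\begin{assumption}\label{asm}
Let $M\ge1$, $|\mu|\le M$ and $0<\ell\le\eta\le1$, and put $w(p)=\min\{1,\ell^2p^2\}$. The potential $V\in L^{3/2}(\R^3)$ is real, even, not identically zero, and satisfies
\begin{enumerate}[label=(V\arabic*)]
\item $\supp V\subseteq\{|x|\le\ell\}$,
\item $\|\hat V\|_\infty\le2\hat V(0)\le M$,
\item $p^2+V+M\ge\eta^{-1}w(p)$.
\end{enumerate}
\end{assumption}

For $\eta=1$, condition (V3) only says that $p^2+V$ is bounded below. We consider two cases, in which $\varepsilon_0>0$ is a small constant depending only on $M$:
\[
\text{(N)}\quad\eta\le\varepsilon_0,\qquad\qquad\text{(R)}\quad\ell\le\varepsilon_0\ \text{ and }\ \inf W\ge1/M.
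\]
Condition (N) excludes narrow resonances, that is, two-body states of bounded energy that are trapped on the scale $\ell$. Condition (R) allows them, but asks for a strong repulsive core.

\begin{remark}
The assumptions of \cite{BHS} imply (N) for small $\ell$. Their (A2), (A5) and (A6) give (V1) and (V2). Their (A8), a uniform lower bound on $p^2+V-|p|^b$, gives (V3) with $\eta=\ell^b$. Their (A4), (A7), (A9) and (A10) are not needed. Moreover, (V3) holds with $\eta\to0$ whenever $p^2+V$ is uniformly bounded below and converges to a point interaction in norm resolvent sense, since then $\|w^{1/2}(p^2+V+M)^{-1}w^{1/2}\|\to0$ for large $M$. Appendix~\ref{app:ex} gives examples with $\eta=2\ell$.
\end{remark}

\begin{theorem}[Existence of a critical temperature]\label{thm:Tc}
For every $M$ there are $\varepsilon_0>0$ and $T_*\ge M$ such that the following holds under Assumption~\ref{asm}, in case {\rm(N)} and in case {\rm(R)}. For $T\le T_*$ the normal state $\Gamma_T$ is unique. There is $T_c\in[0,T_*]$ such that, for all $T\ge0$,
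\[
\boxed{\text{the system is superfluid if and only if }\ T<T_c.}
\]
For $T>T_c$, every minimizer has $\alpha=0$.
\end{theorem}

Let $\xi_T$ be the dispersion relation of $\Gamma_T$, let $K_T=K(\xi_T,0)$, and let $\lambda(T)$ be the infimum of the spectrum of $K_T+V$ on even functions. From now on, $C$ and $c$ denote positive constants depending only on $M$.

\begin{theorem}[Linear criterion]\label{thm:lin}
In case {\rm(N)}, a temperature $T\le T_*$ lies below $T_c$ if and only if $\lambda(T)<0$. The transition is continuous: every minimizer satisfies $\|\alpha\|^2\le C(T_c-T)_+$.
\end{theorem}

Next we compare with a contact interaction. We say that $V$ has scattering length $a\in(\R\setminus\{0\})\cup\{\infty\}$ if there is a real even $\psi\in H^1_{\rm loc}$ with
\begin{equation}\label{psi}
\psi=-\frac1{4\pi a}-\frac1{4\pi|x|}*(V\psi),\qquad\int V\psi=-1.
\end{equation}
Up to normalization $\psi$ is the zero-energy scattering solution, and for finite $a$ this agrees with the definition in \cite{BHS}. With $\Phi(p)=-\int V\psi\,\ee^{-ipx}\dd x$ we define two lengths,
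\[
r_e=\frac1{\pi^2}\int\frac{1-\Phi^2}{p^4}\dd p,\qquad r_x=\frac1{\pi^2}\int\Big(\frac Wg-1\Big)\frac{\Phi^2}{p^4}\dd p .
\]
For radial $V$ and $a=\infty$, the first is Bethe's effective range \cite{Bethe}. The second comes from the exchange energy.

The contact model is defined as follows. For $\nu\in\R$ and $d\ge0$, and for a function $L(p)$, let
\[
K^0_{T,\nu,d}=K(p^2-\nu,\sqrt d),\qquad\rho^0(T,\nu,d)=\int\Big(\frac12-\frac{p^2-\nu}{2K^0_{T,\nu,d}}\Big),\qquad m[L]=\frac1{(2\pi)^3}\int\Big(\frac1L-\frac1{p^2}\Big).
\]
Let $\nu(T,d)$ solve $\nu+g\rho^0(T,\nu,d)=\mu$, and put
\[
\mm(T,d)=m\big[K^0_{T,\nu(T,d),d}\big]+\frac1{4\pi a}.
\]
The effective gap equation of \cite{BHS} reads $\mm(T,d)=0$. By Appendix~\ref{app:contact} there is $T_c^0\ge0$ such that it has a solution $d(T)>0$ exactly for $T<T_c^0$, and this solution is unique. We set $d(T)=0$ for $T\ge T_c^0$. One has $T_c^0>0$ if and only if $\mu>-\max\{1/a,0\}^2$.

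\begin{theorem}[Effective gap equation and finite-range correction]\label{thm:gap}
In case {\rm(N)}, suppose that $V$ has scattering length $a$ with $|1/a|\le M$, and that $T_c^0\ge1/M$. Then for $T\le T_*$ the minimizer is unique up to a constant phase of $\alpha$, and
\begin{equation}\label{rates}
\big||\Delta(0)|^2-d(T)\big|+\big|\mu-g\rho-\nu(T,d(T))\big|\le C\eta,\qquad\sup_{|p|\le1/\ell}\frac{|\Delta(p)-\Delta(0)|}{p^2}\le C\eta^2 .
\end{equation}
Moreover $|r_e|+|r_x|\le C\eta$ and, with $\nu_c=\nu(T_c^0,0)$,
\begin{equation}\label{shift}
\boxed{T_c=T_c^0-\frac{\nu_c\,r_e+(\mu-\nu_c)\,r_x}{8\pi\,|\partial_T\mm(T_c^0,0)|}+O(\eta^{3/2}).}
\end{equation}
\end{theorem}

For the examples in Appendix~\ref{app:ex} the correction is exactly of order $\ell$, so the rate $T_c-T_c^0=O(\eta)$ is optimal. Our last theorem shows that the short range cannot be dropped from Theorem~\ref{thm:Tc}, and that (N) cannot be replaced by (R) in Theorem~\ref{thm:lin}.

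\begin{theorem}[Counterexamples]\label{thm:counter}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There are a smooth, radial, stable $V\in L^1\cap L^\infty$ and $\mu>0$ such that the unique minimizer of $\F_0$ has $\alpha=0$, while the system is superfluid at some $T>0$.
\item There are $M$ and $T\in(0,1)$ such that, for every small $\ell$, some smooth radial $V$ satisfies Assumption~\ref{asm} with $\mu=\eta=1$ and {\rm(R)}, and the system is superfluid at temperature $T$ although $\lambda(T)>0$.
\end{enumerate}
\end{theorem}

We do not know whether Theorem~\ref{thm:Tc} extends to short-range potentials that satisfy neither (N) nor (R).

\section{Proofs}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if $A/B$ lies between $c$ and $C$. We fix a radial $\chi\in C_c^\infty(\{|x|<2\})$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le1$.

\subsection{General Potentials}

Elementary properties of $x\coth x$ give
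\begin{equation}\label{K}
\max\{E,2T\}\le K\le E+2T,\qquad c\le\frac{\partial K^2}{\partial E^2}\le1,\qquad0\le\partial_TK\le2 .
\end{equation}
In particular $|\partial_\xi K|\le1$, $0\le\partial_DK\le D/K$, and
\begin{equation}\label{h}
h(\xi,D):=\frac{\xi}{2K(\xi,0)}-\frac{\xi}{2K(\xi,D)}\asymp\tanh\Big(\frac\xi{2T}\Big)\Big(\frac D{2K(\xi,D)}\Big)^2 .
\end{equation}

We call a state even if $\hg$ is even. This is not assumed, so we derive the Euler--Lagrange equation in general. Let $\xi_e$ and $\xi_o$ be the even and odd parts of $\xi$.

\begin{lemma}\label{lem:EL}
Let $\Gamma$ be a minimizer or a normal state, and let $E=(\xi_e^2+|\Delta|^2)^{1/2}$. If $T>0$, then $\Gamma(p)$ has the eigenvalues $f(\xi_o\pm E)$, and
\begin{equation}\label{odd}
\hg(p)-\hg(-p)=f(E+\xi_o)-f(E-\xi_o),\qquad(\tilde K+V)\alpha=0
\end{equation}
for an even function $\tilde K\ge K(\xi_e,|\Delta|)$. If $T=0$, then $\hg(p)=\hg(-p)$ wherever $E>|\xi_o|$. If $\xi_o=0$ and $E>0$ a.e., then for every $T\ge0$, with $K=K(\xi,|\Delta|)$,
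\begin{equation}\label{EL}
\hg=\frac12-\frac\xi{2K}=f(\xi)+h(\xi,|\Delta|),\qquad\ha=-\frac\Delta{2K},\qquad(K+V)\alpha=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $H=\xi_o+\big(\begin{smallmatrix}\xi_e&\Delta\\ \bar\Delta&-\xi_e\end{smallmatrix}\big)$. Minimality along $\Gamma+t(\tilde\Gamma-\Gamma)$ and concavity of $S$ give
$\frac12\int\tr H(\tilde\Gamma-\Gamma)\ge T(S(\tilde\Gamma)-S(\Gamma))$
for all competitors $\tilde\Gamma$. We have $S(\Gamma)=-\frac12\int\tr[\Gamma\ln\Gamma+(1-\Gamma)\ln(1-\Gamma)]$, and $\tilde\Gamma$ can be chosen freely on bounded subsets of a half-space. Pointwise minimization therefore gives $\Gamma=f(H)$ for $T>0$, and $1_{H<0}\le\Gamma\le1_{H\le0}$ for $T=0$. The claims follow by diagonalizing $H$ and using $\hg(p)-\hg(-p)=\tr\Gamma(p)-1$. One finds $\tilde K=E\,[\cosh(E/T)+\cosh(\xi_o/T)]/\sinh(E/T)$.
\end{proof}

For an even state put $z=(\frac12-\hg)^2+|\ha|^2\in[0,\frac14]$. The eigenvalues of $\Gamma$ are $\frac12\pm\sqrt z$, so $-TS(\Gamma)=\int G(z)$, where $G(\frac14)=0$ and $G'(z)=2T\sum_{j\ge0}(4z)^j/(2j+1)$. The series shows that
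\begin{equation}\label{G}
G''(z)\ge\frac{8T}{3(1-4z)}\ge\frac43G'(z),\qquad(1-4z)G'(z)\ \text{is non-increasing}.
\end{equation}
For a solution of \eqref{EL} we have $4z=\tanh^2(E/2T)$ and $G'(z)=K$ if $T>0$. If $T=0$, then $z=\frac14$ and $G=0$.

We also need a way to add pairing to an even state $(\gamma_0,0)$. For even $y\in H^1$ with $|\hat y|^2\le\frac18$, let $\Gamma[y]$ be the state with
\begin{equation}\label{trial}
\alpha=y,\qquad\tfrac12-\hg=(\tfrac12-\hg_0)\sqrt{1-4|\hat y|^2},\qquad\text{so that}\quad1-4z=(1-4z_0)(1-4|\hat y|^2).
\end{equation}

\begin{lemma}\label{lem:exp}
Let $\Gamma_0$ be an even solution of \eqref{EL} with $K_0=O(1+p^2)$, let $\Gamma_1$ be an even state, and put $\delta=\hg_1-\hg_0$. Then
\begin{equation}\label{exp}
\F_T(\Gamma_1)-\F_T(\Gamma_0)=\langle\alpha_1,(K_0+V)\alpha_1\rangle+\int K_0\delta^2+\int\mathcal G+\tfrac12\langle\delta,W*\delta\rangle,
\end{equation}
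where $\mathcal G=G(z_1)-G(z_0)-K_0(z_1-z_0)\ge0$. If $\Gamma_1$ is another such solution, put
$Q=\langle\alpha_1,(K_0+V)\alpha_1\rangle+\langle\alpha_0,(K_1+V)\alpha_0\rangle$ and $P=|\ha_1|^2-|\ha_0|^2$. Then
\begin{equation}\label{sym}
Q+\frac12\int K_1P^2\le Q+\int(K_0+K_1)\delta^2+\int(K_1-K_0)(z_1-z_0)=-\langle\delta,W*\delta\rangle .
\end{equation}
Finally, if $\alpha_0=0$, then
\begin{equation}\label{upper}
\F_T(\Gamma[y])-\F_T(\Gamma_0)\le\langle y,(K_0+V)y\rangle+12\int K_0|\hat y|^4+2\|W\|_\infty\|y\|^4 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\xi_0=2K_0(\frac12-\hg_0)$, we have $\xi_0\delta=K_0\delta^2-K_0(z_1-z_0)+K_0P$. Together with $(K_0+V)\alpha_0=0$ this gives \eqref{exp}. Adding the same formula with the roles exchanged gives the equality in \eqref{sym}. By \eqref{G}, and since $1-\ee^{-4t/3}\ge t$ on $[0,\frac14]$,
\[
(K_1-K_0)(z_1-z_0)\ge\max\{K_0,K_1\}(z_1-z_0)^2 .
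\]
The inequality in \eqref{sym} now follows from $|P|\le|z_1-z_0|+|\delta|$. For $\Gamma_1=\Gamma[y]$ we have $|\delta|\le2|\hat y|^2$ and $0\le z_1-z_0\le|\hat y|^2$. By \eqref{G}, $G'(z_1)\le K_0/(1-4|\hat y|^2)$, so $\mathcal G\le8K_0|\hat y|^4$. This proves \eqref{upper}.
\end{proof}

\subsection{Short-Range Potentials}

In this and the next two subsections, Assumption~\ref{asm} and one of (N), (R) hold. By $o(1)$ we mean a quantity that tends to zero with $\varepsilon_0$, uniformly for fixed $M$. We put $\theta=\ell^{3/2}\eta^{1/2}$ and use polar coordinates $p=r\omega$.

By (V2), $0<g\le M$ and $|W-2g|\le2g$. Bernstein's inequality for functions of exponential type $\ell$ \cite[Theorem 11.1.2]{Boas} gives
\begin{equation}\label{W}
|\nabla W|\le2g\ell,\qquad|\Hess W|\le2g\ell^2,\qquad|W(p-q)-g|\lesssim g\,(w(p)+w(q)).
\end{equation}
Consequently, for real $\delta\in L^1$,
\begin{equation}\label{Wlow}
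-\langle\delta,W*\delta\rangle\lesssim\|\delta\|_1\|w\delta\|_1 .
\end{equation}
The next lemma replaces the Birman--Schwinger analysis of \cite{BHS}.

\begin{lemma}\label{lem:Y}
Let $L\ge p^2-C$ be an even function, and let $y\in H^1$ be even with $(L+V)y=F\in L^2$. Put $Y=-\widehat{Vy}=L\hat y-\hat F$ and $N_y=\|y\|+\|F\|$.
\begin{enumerate}[label=(\roman*)]
\item We have $\|w^{1/2}\hat y\|\lesssim\sqrt\eta\,N_y$ and $|Y(p)|\lesssim(1+|p|)N_y$.
\item If $|L-p^2|\lesssim1$, then $|\Hess Y|\lesssim\ell^{3/2}(\|w^{1/2}\hat y\|+\ell^2N_y)\lesssim\theta N_y$ for $|p|\le1/\ell$. In particular, $|Y(r\omega)-Y(r'\omega)|\lesssim\theta N_y|r^2-r'^2|$ for $r,r'\le1/\ell$.
\item If in addition $L\gtrsim1$ and $F=0$, then $\|\hat y-Y(0)/L\|\lesssim\sqrt\eta\,\|y\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q\ge0$ be the quadratic form of $p^2+V+M$. The equation gives $q[y]\lesssim N_y^2$, so the first bound follows from (V3). Let $y_p=\ee^{-ipx}y$. Since $y$ is even, $q[y_p]=q[y]+p^2\|y\|^2$. Since $\chi=1$ on $\supp V$, (V2) gives $q[\chi]\lesssim1$. The Cauchy--Schwarz inequality for $q$ yields
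\[
(2\pi)^{3/2}|Y(p)|=|\langle\chi,Vy_p\rangle|\le q[\chi]^{1/2}q[y_p]^{1/2}+\|(-\nabla^2+M)\chi\|\,\|y\|\lesssim(1+|p|)N_y .
\]

(ii) Since $Vy=\chi(\cdot/\ell)Vy$, we have $Y=(2\pi)^{-3/2}\ell^3\hat\chi(\ell\,\cdot)*Y$. For $|p|\le1/\ell$ this gives
\[
|\Hess Y(p)|\lesssim\ell^5\int\frac{|Y(k)|}{(1+\ell|k|)^4}\dd k\lesssim\ell^5\int\frac{\ell^{-2}w|\hat y|+|\hat y|+|\hat F|}{(1+\ell|k|)^2}\dd k .
\]
Now apply the Cauchy--Schwarz inequality. The last assertion uses $\nabla Y(0)=0$.

(iii) For $|p|\le1/\ell$ the function $\hat y-Y(0)/L$ is $O(\theta\|y\|)$ by (ii), and $\theta\ell^{-3/2}=\sqrt\eta$. For $|p|>1/\ell$ we use (i).
\end{proof}

We call an even function $\xi$ \emph{regular} if $|\xi-p^2|\lesssim1$ and $|\Hess(\xi-p^2)|\lesssim\ell^2$. For small $\varepsilon_0$, on each ray we then have $\frac32r\le\partial_r\xi\le\frac52r$ and $\frac32\le\partial_r^2\xi\le\frac52$. Therefore
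\begin{equation}\label{J}
r^2\dd r=J\dd\xi,\qquad J=\frac{r^2}{\partial_r\xi}\asymp r\asymp\sqrt{\xi-\xi(0)},\qquad\partial_rJ\asymp1 .
\end{equation}
With $\xi$ as integration variable we find, for $0<T\lesssim1$ and $0\le t\lesssim1$,
\begin{equation}\label{dos}
\int(1+p^2)\big(|f'(\xi)|+|\partial_Tf(\xi)|\big)\lesssim1,\qquad\int(1+p^2)\big(f(\xi-t)-f(\xi+t)\big)\lesssim t .
\end{equation}
The second bound also holds at $T=0$.

\begin{lemma}\label{lem:apriori}
There is $T_*\ge M$, depending only on $M$, such that all minimizers with $T\ge T_*$ have $\alpha=0$. For $T\le T_*$, all minimizers and normal states are even and satisfy \eqref{EL}, with $\rho\lesssim1$, $\xi$ regular and $|K-p^2|\lesssim1$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We find an even $\Lambda\ge0$ with $|\Lambda-p^2|\lesssim1$ and $\Lambda+V\ge0$ on even functions. In case (R) take $\Lambda=p^2+M$. In case (N) take $\Lambda=\max\{p^2,R\}-M-1$ with $R\ge2M+2$ large. If the claim failed, $\max\{p^2,R\}+V$ would have a normalized even eigenfunction $y$ with eigenvalue $e\in[-M,M+1)$. The function $L=\max\{p^2,R\}-e$ lies between $\frac12$ and $\frac32$ times $\max\{p^2,R\}$. Hence the ball $p^2\le R/2$ carries a fraction of at least $2c_0$ of $\|1/L\|^2$, with $c_0>0$ independent of $R$. By Lemma~\ref{lem:Y}(iii), $\int_{p^2\le R/2}|\hat y|^2\ge c_0$ if $\varepsilon_0$ is small depending on $R$. Thus $e\ge c_0R/2-M$, which is impossible for large $R$.

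\emph{Step 2.} Let $T>0$ and $\alpha\ne0$. In case (N), $2T\ge R$ would give $\tilde K\ge\max\{R,p^2-M\}\ge\Lambda+1$, contradicting \eqref{odd}. In case (R) we have $\tilde K\ge\xi_e\ge p^2-M+\rho/M$, so \eqref{odd} forces $\rho\le2M^2$. Lemma~\ref{lem:Y}(i) then gives $|\Delta|\lesssim1+|p|$, and $\hg\ge f(\xi_o+E)\ge f(C(1+p^2))$. For large $T$ this contradicts $\rho\le2M^2$. This defines $T_*$, which we may enlarge.

\emph{Step 3.} Let $T\le T_*$. The smaller eigenvalue $\lambda_-$ of $\Gamma$ is at most $\hg-|\ha|^2$, as one sees by testing with $(1,-\overline{\ha})$. The larger one is $1-\lambda_-(-p)$, so $S=\int s_0(\lambda_-)$ with $s_0(t)=-t\ln t-(1-t)\ln(1-t)$. By Step 1,
\[
\int\Lambda\hg+\int V|\alpha|^2-TS\ge\int\big(\Lambda\lambda_--Ts_0(\lambda_-)\big)\ge-T\int\ln(1+\ee^{-\Lambda/T})\ge-C .
\]
The remaining part of $\F_T$ is at least $\rho-\int(R-p^2)_+$ in case (N), and at least $\rho^2/(2M)-2M\rho$ in case (R). The vacuum has $\F_T=0$, so $\rho\lesssim1$. By \eqref{W}, $\xi_e$ is regular.

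\emph{Step 4.} Let $t=\|\xi_o\|_\infty$, and let $\hg_o$ be the odd part of $\hg$. The function $x\mapsto f(x-t)-f(x+t)$ is even and non-increasing in $|x|$. Lemma~\ref{lem:EL} therefore gives $|\hg_o|\le f(\xi_e-t)-f(\xi_e+t)$ a.e. Since $\int\hg_o=0$, \eqref{W} and \eqref{dos} imply
\[
t=\|W*\hg_o\|_\infty\lesssim\ell\int|p||\hg_o|\lesssim\ell t .
\]
Thus $t=0$, the state is even, and \eqref{EL} holds. Lemma~\ref{lem:Y}(i) gives $|\Delta|\lesssim1+|p|$, and then $|K-p^2|\lesssim1$ by \eqref{K}.
\end{proof}

From now on $T\le T_*$.

\begin{lemma}\label{lem:resp}
Let $\xi_0,\xi_1$ be regular, $u=\xi_1-\xi_0$ and $j=f(\xi_1)-f(\xi_0)$. If $u=W*(j+h)$ for some $h\in L^1$, then $\|u\|_\infty+\int(1+p^2)|j|\lesssim\|h\|_1$.
\end{lemma}

\begin{proof}
Let $t=\|u\|_\infty$. By \eqref{dos}, $\int(1+p^2)|j|\lesssim t$. By \eqref{W}, $u(p)=W(p)\int j+O(\ell t+\|h\|_1)$. We multiply by $j$, integrate, and use $uj\le0$, to get $g(\int j)^2\lesssim t(\ell t+\|h\|_1)$. Inserting this in the formula for $u$ gives $t^2\lesssim\ell t^2+t\|h\|_1+\|h\|_1^2$, so $t\lesssim\|h\|_1$.
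\end{proof}

With $h=0$, the lemma shows that the normal state $\Gamma_T$ is unique. Taking for $h$ the change of $f$ with the temperature, and using \eqref{dos} and \eqref{K}, we obtain
\begin{equation}\label{lip}
\|\xi_T-\xi_{T'}\|_\infty+|\lambda(T)-\lambda(T')|\lesssim|T-T'| .
\end{equation}

Now let $\Gamma$ be a minimizer. We write $N=\|\alpha\|^2\lesssim1$, $h=h(\xi,|\Delta|)$, $u=\xi-\xi_T$, $j=f(\xi)-f(\xi_T)$ and $\delta=h+j=\hg-\hg_T$. By \eqref{h}, $|h|\lesssim|\ha|^2$. Lemmas~\ref{lem:Y} and~\ref{lem:resp} give
\begin{equation}\label{delta}
\|u\|_\infty+\int(1+p^2)|j|+\|\delta\|_1\lesssim N,\qquad\|w\delta\|_1\lesssim\eta N .
\end{equation}

At weak coupling, $\Delta$ need not be close to a constant relative to its size on the Fermi surface. We therefore freeze it on each ray separately. Let $k=k(\omega)\ge0$ be the point where $r\mapsto|\xi(r\omega)|$ is minimal, and put
\[
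D=|\Delta(k\omega)|,\qquad\tau=D+T+\xi(0)_+,\qquad\bar K=K(\xi,D),\qquad\beta=\frac D{2\bar K},\qquad\bar h=h(\xi,D).
\]
Note that $k,\tau\lesssim1$. Let $B=\{|p|\le\ell^{-1/2}\}$.

\begin{lemma}\label{lem:ray}
On $B$ we have $\big||\Delta|-D\big|\lesssim\ell^{3/2}\sqrt N|\xi|$ and $K\asymp\bar K\asymp|r^2-k^2|+\tau$. Moreover,
\begin{equation}\label{frozen}
\int_B\big(|\ha|-\beta\big)^2+\int_B|h-\bar h|=o(1)N,
\end{equation}
and on every ray with $D>0$,
\begin{equation}\label{mass}
\int_0^\infty\beta^2r^2\dd r\asymp\int_{0\le r^2-k^2\le\tau}\beta^2r^2\dd r\asymp\frac{D^2(k+\sqrt\tau)}\tau .
\end{equation}
In case {\rm(N)}, $\int_{B^c}|\ha|^2=o(1)N$.
\end{lemma}

\begin{proof}
We have $|\xi|\asymp|r^2-k^2|+\xi(0)_+$. The first two claims thus follow from Lemma~\ref{lem:Y}(ii) and \eqref{K}, and \eqref{mass} follows by integration. By \eqref{K},
\[
0\le\partial_D\frac D{2K}\le\frac1{|\xi|},\qquad|\partial_Dh|\le\frac1{|\xi|}\,\frac D{2K}.
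\]
Hence on $B$ we have $\big||\ha|-\beta\big|\lesssim\ell^{3/2}\sqrt N$ and $|h-\bar h|\lesssim\ell^{3/2}\sqrt N(|\ha|+\beta)$. Since $|B|\lesssim\ell^{-3/2}$, this gives \eqref{frozen}. For $\ell^{-1/2}\le|p|\le1/\ell$, Lemma~\ref{lem:Y} gives $|\ha|\lesssim\sqrt N(p^{-2}+\theta)$. Together with Lemma~\ref{lem:Y}(i), this yields $\int_{B^c}|\ha|^2\lesssim(\sqrt\ell+\eta)N$.
\end{proof}

\subsection{Critical Temperature}

The following inequality is the main step.

\begin{lemma}\label{lem:entropy}
If $T>0$ and $\Gamma$ is a minimizer with $\alpha\ne0$, then $S(\Gamma)<S(\Gamma_T)$.
\end{lemma}

\begin{proof}
The function $s(x)=s_0(f(x))$ is even and strictly decreasing in $|x|$, and $s(x)\asymp(1+|x|/T)\ee^{-|x|/T}$. For $t\in[0,1]$ let $\xi^t=\xi_T+tu$, which is regular, and let $\Sigma(t)=\int s(\xi^t)$. Then
\[
S(\Gamma_T)=\Sigma(0),\qquad S(\Gamma)=\int s(E)<\Sigma(1).
\]

\emph{Step 1: the change of dispersion.} The function $u=W*\delta$ is even, and $|\Hess u|\lesssim g\ell^2N$. With $J$ as in \eqref{J} for $\xi^t$, integration by parts along rays gives
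\[
\Sigma'(t)=-\iint s(\xi^t)\,\partial_r(uJ)\dd r\dd\omega,\qquad\partial_r(uJ)=u(0)\,\partial_rJ+O(g\ell^2Nr^2).
\]
Choose $r_0\asymp1$ with $\xi^t\ge0$ for $r\ge r_0$. Since $s(x+x')\lesssim\ee^{-x'/2T}s(x)$ for $x,x'\ge0$, we have $s(\xi^t)\lesssim\ee^{-cr^2}\int_{r_0}^{r_0+1}s(\xi^t)\dd r$ for $r\ge r_0+1$. Hence $\int s(\xi^t)r^2\dd r\lesssim\int s(\xi^t)\dd r$, and
\begin{equation}\label{Sigma}
\Sigma'(t)\le\big(-c\,u(0)_++C\,u(0)_-+Cg\ell^2N\big)I_t,\qquad I_t=\iint s(\xi^t)\dd r\dd\omega .
\end{equation}
If $u(0)\ge g\ell N$, then $\Sigma(1)\le\Sigma(0)$ and we are done. So we assume that $u(0)<g\ell N$.

\emph{Step 2: a lower bound on $u(0)$.} We have $j=-\Theta u$ with $\Theta=\int_0^1|f'(\xi^t)|\dd t$, and $\int(1+p^2)\Theta\lesssim1$ by \eqref{dos}. From $u(0)=\int W(h+j)$, \eqref{W} and \eqref{delta} we get
\begin{equation}\label{u0}
\Big(1+g\int\Theta\Big)u(0)=\int Wh+O(g\ell^2N).
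\end{equation}
Outside $B$ we have $h\gtrsim|\ha|^2$. In case (R), $W\gtrsim g$. In case (N), $W\ge0$ and the last claim of Lemma~\ref{lem:ray} applies. In both cases
\[
\int_{B^c}Wh\ge g\Big(c\int_{B^c}|\ha|^2-o(1)N\Big).
\]
On $B$ we have $W=g(1+O(\ell))$, so $\int_BWh=g(\int_B\bar h+o(1)N)$ by \eqref{frozen}.

Let $e_F=\xi(0)_-$, so that $k^2\asymp e_F$ if $e_F>0$, and $k=0$ otherwise. On each ray, $\bar h$ is an odd function of $\xi$ with the sign of $\xi$, and $J$ is increasing. The region $|\xi|\le e_F$ thus makes a non-negative contribution to $\int\bar hr^2\dd r$, and $\bar h\ge0$ on the rest of the ray. If $\tau\ge e_F$, the region $2\tau\le\xi\le3\tau$ contributes at least $cD^2/\sqrt\tau\gtrsim\int\beta^2r^2\dd r$, by \eqref{h} and \eqref{mass}. Let $\mathcal S=\{\omega:\tau<e_F\}$, and let $N_{\mathcal S}$ be the integral of $|\ha|^2$ over the part of $B$ with directions in $\mathcal S$. We have shown that
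\[
\int Wh\ge g\big(c(N-N_{\mathcal S})-o(1)N\big).
\]
By \eqref{u0} and the assumption $u(0)<g\ell N$, it follows that $|u(0)|=o(1)N$ and $N_{\mathcal S}\ge N/2$.

\emph{Step 3: the gap on the Fermi surface.} Since $\mathcal S$ is not empty, $T<e_F$. By \eqref{frozen} and \eqref{mass},
\begin{equation}\label{NS}
N\lesssim\sqrt{e_F}\int_{\mathcal S}\frac{D^2}\tau\dd\omega\lesssim e_F^{3/2}\lesssim e_F .
\end{equation}
On a ray in $\mathcal S$, the region $T\le\xi\le2T$ has $r^2\dd r$-measure $\asymp T\sqrt{e_F}$. In this region, Lemma~\ref{lem:ray} gives
\[
s(\xi)-s(E)\gtrsim\min\Big\{1,\frac{|\Delta|^2}{T^2}\Big\}\ge\frac{D^2}{2\tau e_F}-C\ell^3N .
\]
Together with \eqref{NS} and $e_F\lesssim1$, this yields
\[
\Sigma(1)-S(\Gamma)\gtrsim TN/e_F .
\]
On the other hand, $|u(0)|=o(1)e_F$, so $-\xi^t(0)\asymp e_F$. Using $\int s\lesssim T$ and $s(x)\lesssim T/|x|$, we find
\[
I_t\lesssim\int_{\xi^t(0)}^\infty\frac{s(x)}{\sqrt{x-\xi^t(0)}}\dd x\lesssim\frac T{\sqrt{e_F}}\lesssim\frac T{e_F}.
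\]
By \eqref{Sigma}, $\Sigma(1)-\Sigma(0)\le o(1)TN/e_F$. Hence $S(\Gamma)<\Sigma(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Tc}]
Let $\Omega(T)=\F_T(\Gamma_T)-\min\F_T\ge0$ on $[0,T_*]$. Each of the two terms is a minimum of functions that are affine in $T$, with slope $-S$. The entropies of the minimizing states are bounded, so both terms are Lipschitz continuous. At a point where both are differentiable, $\Omega'(T)=S(\Gamma)-S(\Gamma_T)$ for any minimizer $\Gamma$. By Lemma~\ref{lem:entropy}, $\Omega$ is non-increasing, and $\Omega(T_*)=0$ by Lemma~\ref{lem:apriori}. Let $T_c$ be its smallest zero. Then the system is superfluid exactly for $T<T_c$.

Suppose that $T_c<T\le T_*$ and that a minimizer $\Gamma$ has $\alpha\ne0$. For $T'<T$ we have $\F_T(\Gamma_{T'})\ge\F_T(\Gamma)$, and hence
\[
\Omega(T')\ge\F_{T'}(\Gamma_{T'})-\F_{T'}(\Gamma)\ge(T-T')\big(S(\Gamma_{T'})-S(\Gamma)\big).
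\]
By \eqref{lip}, $S(\Gamma_{T'})$ is continuous in $T'$. By Lemma~\ref{lem:entropy} the right side is therefore positive for $T'$ close to $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
If $\lambda(T)<0$, there is an even $y$ with $\hat y\in C_c^\infty$ and $\langle y,(K_T+V)y\rangle<0$. Applying \eqref{upper} to small multiples of $y$ shows that the system is superfluid.

Conversely, let $\Gamma$ be a minimizer with $N>0$. By \eqref{sym} with $\Gamma_0=\Gamma_T$, \eqref{Wlow} and \eqref{delta},
\[
\lambda(T)N+\frac12\int K|\ha|^4\lesssim\eta N^2 .
\]
Let $A=\{p:0\le r^2-k^2\le\tau\}$. Lemma~\ref{lem:ray} gives $N\lesssim\int_A|\ha|^2$ and $\int_AK^{-1}\lesssim1$. By the Cauchy--Schwarz inequality, $N^2\lesssim\int K|\ha|^4$. Hence $N\le-C\lambda(T)$, which proves the equivalence. In particular $\lambda(T_c)\ge0$, and the bound on $N$ follows from \eqref{lip}.
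\end{proof}

\subsection{Effective Gap Equation}

We now assume the hypotheses of Theorem~\ref{thm:gap}. By Appendix~\ref{app:contact}, $T_c^0\lesssim1$, so we may take $T_*>T_c^0$. Define
\[
\nr X=\ell^{-3/2}\sup_{|p|\le1/\ell}\frac{|X(p)|}{p^2}+\Big\|\frac X{p^2}\Big\|_{L^2(|p|>1/\ell)} .
\]
Then
\begin{equation}\label{norm}
\Big\|\frac X{p^2}\Big\|\lesssim\nr X,\qquad\int\frac{|X|}{p^2(1+p^2)}\lesssim\sqrt\ell\,\nr X .
\end{equation}
In the situation of Lemma~\ref{lem:Y}(ii), we have
\begin{equation}\label{Ynorm}
\nr{Y-Y(0)}\lesssim\|w^{1/2}\hat y\|+\ell^2N_y+\sqrt\ell\,|Y(0)|\lesssim\sqrt\eta\,N_y .
\end{equation}

\begin{lemma}\label{lem:scat}
We have $\nr{\Phi-1}\lesssim\sqrt\eta$. In the situation of Lemma~\ref{lem:Y}(ii), if $L\gtrsim1$, then
\begin{gather}
\frac{(2\pi)^3Y(0)}{4\pi a}+\int\Phi Y\Big(\frac1L-\frac1{p^2}\Big)+\int\frac{\Phi\hat F}L=0,\label{exact}\\
\Big|(2\pi)^3Y(0)\Big(m[L]+\frac1{4\pi a}\Big)+\int\frac{\hat F}L\Big|\lesssim\sqrt\eta\,\|F\|+\eta N_y .\label{approx}
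\end{gather}
\end{lemma}

\begin{proof}
Apply \eqref{Ynorm} with $L=p^2$ to $y=\chi\psi$, for which $Y=(2\pi)^{-3/2}\Phi$. Since $\psi$ is harmonic for $|x|>\ell$, we have $N_y\lesssim\|\psi\|_{L^2(|x|\le3)}$. The Fourier transform of $\psi+(4\pi a)^{-1}-(4\pi|x|)^{-1}$ is $(2\pi)^{-3/2}(\Phi-1)/p^2$. Hence $N_y\lesssim1+\sqrt\eta N_y$. This gives $N_{\chi\psi}\lesssim1$ and the first claim.

For \eqref{exact} we compute $\int V\psi y$ in two ways. By Plancherel's theorem it equals $-(2\pi)^{-3/2}\int\Phi(Y+\hat F)/L$. By \eqref{psi} it equals $(2\pi)^{3/2}Y(0)/(4\pi a)-(2\pi)^{-3/2}\int\Phi Y/p^2$. To get \eqref{approx}, use $|L^{-1}-p^{-2}|\lesssim p^{-2}(1+p^2)^{-1}$ and
\[
\Phi Y-Y(0)=(\Phi-1)Y(0)+(Y-Y(0))+(\Phi-1)(Y-Y(0)),
\]
together with \eqref{norm} and \eqref{Ynorm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
\emph{Step 1: $\lambda(T)\le-c$ for $T\le T_c^0/2$.} Consider the normal state. We have $|\xi_T-\xi_T(0)-p^2|\lesssim w$. By rescaling $p$, this gives $\rho=\rho^0(T,-\xi_T(0),0)+O(\ell^2)$. Also $-\xi_T(0)=\mu-g\rho+O(\ell^2)$. Since $\rho^0$ increases with $\nu$, for all $T\le T_*$ we obtain
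\begin{equation}\label{normal}
|\xi_T(0)+\nu(T,0)|+|\mu-g\rho-\nu(T,0)|\lesssim\ell^2,\qquad|K_T-K^0_{T,\nu(T,0),0}|\lesssim w+\ell^2 .
\end{equation}
Let $T\le T_c^0/2$. By \eqref{e0} and \eqref{normal}, $m[K_T+e_0]>-1/(4\pi a)$. Hence $m[K_T+e]=-1/(4\pi a)$ for some $e\in[e_0,C]$. If $\lambda(T)\ge-e/2$, we could solve $(L+V)y=F$ with $L=K_T+e$, $\hat F=1/L$ and $N_y\lesssim1$. Then \eqref{approx} would give $\int L^{-2}\lesssim\sqrt\eta$, which is false. So $\lambda(T)\le-e_0/2$, and in particular $T_c>T_c^0/2$.

\emph{Step 2: every minimizer has $T+|\Delta(0)|\gtrsim1$.} Let $T\le T_c^0/2$, and let $y$ be a normalized even ground state of $K_T+V$. Lemma~\ref{lem:Y}(i) with $L=K_T-\lambda(T)\asymp1+p^2$ gives $|\hat y|\lesssim(1+|p|)^{-1}$. Applying \eqref{upper} to a small fixed multiple of $y$ yields $\Omega(T)\gtrsim1$. On the other hand, \eqref{exp} and \eqref{delta} give $\Omega(T)\lesssim N$. By Lemma~\ref{lem:ray} and $D\le\tau$,
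\[
1\lesssim N\lesssim\sup_\omega D+o(1)\le|\Delta(0)|+o(1).
\]
The second bound in \eqref{rates} is contained in Lemma~\ref{lem:Y}(ii). We conclude that $K\asymp1+p^2$ for all minimizers.

\emph{Step 3: the gap equation.} At $T=T_c$ we have $\lambda(T_c)=0$, and this is an eigenvalue because $K_{T_c}\ge2T_c>0$. For the eigenfunction, $|Y(0)|\asymp\|y\|$ by Lemma~\ref{lem:Y}(iii). Thus \eqref{approx} and \eqref{normal} give $|\mm(T_c,0)|\lesssim\eta$, and hence $|T_c-T_c^0|\lesssim\eta$ by Appendix~\ref{app:contact}. For $T\ge T_c$ we therefore have $d(T)\lesssim\eta$, and \eqref{rates} follows from \eqref{normal}.

Let $T<T_c$. Put $\nu=-\xi(0)$, $d=|\Delta(0)|^2$ and $K^0=K^0_{T,\nu,d}$, and let $\hg^0$ be the integrand of $\rho^0(T,\nu,d)$. For $|p|\le1/\ell$ we have $|\xi-p^2+\nu|\lesssim w$ and $\big||\Delta|^2-d\big|\lesssim\theta p^2+\theta^2p^4$. We use \eqref{K} and the homogeneity relation $K-\xi\partial_\xi K=T\partial_TK+D\partial_DK$, changing first $\Delta$ and then $\xi$. This gives
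\[
|K-K^0|\lesssim w+\theta,\qquad|\hg-\hg^0|\lesssim\frac{w+\theta p^2+\theta^2p^4}{(1+p^2)^2}\qquad(|p|\le1/\ell).
\]
For $|p|>1/\ell$ the first bound is trivial, and $\int_{|p|>1/\ell}(\hg+\hg^0)\lesssim\eta$ by \eqref{h} and Lemma~\ref{lem:Y}(i). Hence $|m[K]-m[K^0]|+|\rho-\rho^0(T,\nu,d)|\lesssim\eta$. Moreover $\nu=\mu-\int W\hg=\mu-g\rho+O(\eta)$. Applying \eqref{approx} to $y=\alpha$, we arrive at
\[
|\nu-\nu(T,d)|+|\mm(T,d)|\lesssim\eta .
\]
If $T\ge T_c^0/2$, then $\partial_d\mm(T,\cdot)\le-c$ on bounded subsets of $[0,\infty)$. If $T<T_c^0/2$, this holds in a fixed neighborhood of $d\gtrsim1$. In both cases $|d-d(T)|\lesssim\eta$, and \eqref{rates} follows.

\emph{Step 4: uniqueness.} For $T\ge T_c$, uniqueness follows from Theorem~\ref{thm:lin}. Let $\Gamma_0,\Gamma_1$ be minimizers at $T<T_c$ with $\|\alpha_1\|\le\|\alpha_0\|$. By Lemma~\ref{lem:Y}(iii), a normalized even eigenfunction of $K_i+V$ with eigenvalue $e\le\frac12\inf K_i$ is within $o(1)$ of a multiple of $(K_i-e)^{-1}\asymp(1+p^2)^{-1}$. Two such functions cannot be orthogonal. Hence, on even functions, $K_i+V$ is non-negative, its kernel is spanned by $\alpha_i$, and it has a gap $\gtrsim1$.

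All terms in \eqref{sym} are now non-negative. Let $Z^2\lesssim1$ be the value of its right side. After a change of phase, $\alpha_1=t\alpha_0+y$ with $0\le t\le1$ and $y\perp\alpha_0$. The gap and (V3) give $\|y\|\lesssim Z$ and $\|w^{1/2}\hat y\|\lesssim\sqrt\eta Z$. Therefore
\[
P=-(1-t^2)|\ha_0|^2+P',\qquad\|P'\|_1\lesssim Z,\qquad\|wP'\|_1\lesssim\eta Z .
\]
By \eqref{sym}, $\int_{|p|\le1}|P|\lesssim Z$. By Lemma~\ref{lem:Y}(iii), $\int_{|p|\le1}|\ha_0|^2\gtrsim\|\alpha_0\|^2$. It follows that $(1-t^2)\|\alpha_0\|^2\lesssim Z$, and so $\|P\|_1\lesssim Z$ and $\|wP\|_1\lesssim\eta Z$.

For $|p|\le C$ we use $\int K_0\delta^2\le Z^2$. For $|p|\ge C$ we have $\hg_i\le\frac14$, so $|\delta|\le2|P|+2|z_1-z_0|$. In this region \eqref{G} gives $(z_1-z_0)^2\lesssim\ee^{-cp^2}(K_1-K_0)(z_1-z_0)$. Altogether $\int(1+p^2)(|\delta|-2|P|)_+\lesssim Z$, whence $\|\delta\|_1\lesssim Z$ and $\|w\delta\|_1\lesssim\eta Z$. By \eqref{Wlow}, $Z^2\lesssim\eta Z^2$. So $Z=0$, which means $y=0$, $t=1$ and $\delta=0$.

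\emph{Step 5: the zero mode at $T_c$.} Let $(K_{T_c}+V)y=0$, normalized so that $\Psi=(2\pi)^{3/2}Y$ has $\Psi(0)=1$. We claim that $\nr{\Psi-\Phi}\lesssim\eta$. Put $\zeta=y-\chi\psi$ and $L_0=p^2+M+1$. Then $(L_0+V)\zeta=F$ with $N_\zeta\lesssim1$, and $-\widehat{V\zeta}=(2\pi)^{-3/2}(\Psi-\Phi)$ vanishes at the origin. By \eqref{Ynorm} it suffices to show that $n:=\|w^{1/2}\hat\zeta\|\lesssim\eta$. By \eqref{approx}, $|\int\hat F/L_0|\lesssim\sqrt\eta$.

Let $v=(L_0+V)^{-1}w(p)\zeta$ and $X=-\widehat{Vv}$. By (V3),
$\|v\|^2+\eta^{-1}\|w^{1/2}\hat v\|^2\le n\|w^{1/2}\hat v\|$.
Thus $\|w^{1/2}\hat v\|\le\eta n$ and $\|v\|\le\sqrt\eta\,n$. Since $\hat v=(X+w\hat\zeta)/L_0$ and $w^{1/2}/L_0\le\ell$, \eqref{Ynorm} gives
\[
\|\hat v-X(0)/L_0\|\lesssim\eta n+\sqrt\ell\,|X(0)| .
\]
This implies $|X(0)|\lesssim\sqrt\eta\,n$, so the right side is $O(\eta n)$. Hence $n^2=\langle v,F\rangle\lesssim\eta n$, as claimed. By \eqref{exact} and \eqref{norm},
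\begin{equation}\label{Phi2}
-\frac1{4\pi a}=\frac1{(2\pi)^3}\int\Phi^2\Big(\frac1{K_{T_c}}-\frac1{p^2}\Big)+O(\eta^{3/2}).
\end{equation}

\emph{Step 6: expansion.} Let $\rho$ be the density of $\Gamma_{T_c}$, and put $\nu=-\xi_{T_c}(0)$ and $K^0=K^0_{T_c,\nu,0}$. The difference $\xi_{T_c}-p^2+\nu$ is $O(w)$. By Taylor's formula and the evenness of $\hg_{T_c}$, it equals $\rho(W-g)+O(\ell^2)$. Therefore
\[
\frac1{K_{T_c}}-\frac1{K^0}=-\frac{\rho(W-g)}{p^4}+O\Big(\frac{\ell^2}{p^2(1+p^2)}\Big),\qquad\frac1{K^0}-\frac1{p^2}=\frac\nu{p^4}+O\Big(\frac1{p^4(1+p^2)}\Big).
\]
From $\nr{\Phi-1}\lesssim\sqrt\eta$ and \eqref{W} we obtain
\[
|r_e|+|r_x|\lesssim\eta,\qquad\int\frac{\Phi^2}{p^2(1+p^2)}\lesssim1,\qquad\int\frac{|\Phi^2-1|}{p^4(1+p^2)}\lesssim\eta^2 .
\]
Inserting this in \eqref{Phi2} and using \eqref{normal}, we find
\[
\mm(T_c,0)=\frac{\nu r_e+(\mu-\nu)r_x}{8\pi}+O(\eta^{3/2}).
\]
Since $\nu=\nu_c+O(\eta)$, Taylor expansion of $\mm(\cdot,0)$ at $T_c^0$ gives \eqref{shift}.
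\end{proof}

\begin{remark}
The estimates of $\mm$ in Step 3 use $T_c^0\ge1/M$ only through the lower bounds on $T_c$ and on $T+|\Delta(0)|$. Since $M$ is arbitrary, $T_c-T_c^0\to0$ and $|\Delta(0)|^2-d(T)\to0$ also hold along sequences with $\eta\to0$, convergent $g$ and $1/a$, and $T_c^0\to0$.
\end{remark}

\subsection{Counterexamples}

In this subsection $o(1)$ refers to a new parameter $\epsilon\to0$, which is chosen last. Both examples have the form $V=V_0+V_1$. Here $V_0\ge0$ is a nonzero smooth radial function with compact support away from the origin, and $\|V_1\|_1=o(1)$. Thus $V$ is stable for small $\epsilon$, and $g\to g_0=2(2\pi)^{-3}\int V_0$.

The potential $V_1$ creates a molecule of energy $\nu\in\R$. Let
\[
\varphi=\epsilon^{-2\chi(x/\epsilon)}\ge1,\qquad\tilde\chi(x)=\chi(x/2\epsilon),\qquad V_\epsilon=\frac{\nabla^2\varphi}\varphi+\nu\tilde\chi .
\]
Then $\|V_\epsilon\|_1=O(\epsilon\ln^2\epsilon)$. We take $V_1=V_\epsilon+\epsilon v$ with $v=(1+x^2)^{-2}$ in (i), and $V_1=V_\epsilon$ in (ii).

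\begin{lemma}\label{lem:mol}
For $y\in H^1$ put $y_1=y/\varphi$ and $y_2=y-y_1$. Then $\|y_2\|_1\lesssim\epsilon^{3/2}\|y_2\|$. If $L=p^2-\nu'+b(p)$ with $\nu'<\nu$ and $b$ real and bounded, then
\begin{equation}\label{mol}
\langle y,(L+V_\epsilon)y\rangle\ge\langle y_1,(L+\nu\tilde\chi)y_1\rangle+(\nu-\nu')\|y_2\|^2+2\,{\rm Re}\langle y_2,by_1\rangle+\langle y_2,by_2\rangle .
\end{equation}
For every even state $\Gamma_0=(\gamma_0,0)$, every $n>0$ and bounded $\mu$,
\begin{equation}\label{moltrial}
\min\F_T\le\int(p^2-\mu)\hg_0-TS(\Gamma_0)+(\nu-\mu)n+g\Big(n+\int\hg_0\Big)^2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The function $y_2=(\varphi-1)y_1$ is supported in $|x|\le2\epsilon$, where $\tilde\chi=1$. The bound \eqref{mol} follows from $\varphi^2-1\ge(\varphi-1)^2$ and the identity
$\langle y,(p^2+\nabla^2\varphi/\varphi)y\rangle=\int\varphi^2|\nabla y_1|^2$.

For \eqref{moltrial}, take $y=\sqrt n\,(\varphi-1)/\|\varphi-1\|$. The same identity gives
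\[
\langle y,(p^2+V)y\rangle=\nu n+n\frac{\|\nabla\ln\varphi\|^2}{\|\varphi-1\|^2}+o(1)=\nu n+o(1).
\]
Also $\|\hat y\|_\infty=O(\epsilon^{3/2})$ and $\|\nabla y\|=O(|\ln\epsilon|/\epsilon)$, so $\int(1+p^2)|\hat y|^4=o(1)$. The state $\Gamma[y]$ in \eqref{trial} satisfies $\hg\le\hg_0+|\hat y|^2+C|\hat y|^4$ and $\rho\to n+\int\hg_0$. Its entropy tends to $S(\Gamma_0)$ by dominated convergence. Its exchange energy is at most $o(1)$, because $V_0\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(i)]
We choose $V_0$ in resonance with the Friedel oscillations of the Fermi sea. The exchange energy then favors fermions over molecules at $T=0$, and heating removes this advantage. Constants in this proof do not depend on the large parameter $R$, unless stated otherwise.

Fix a nonzero $\vartheta\in C_c^\infty((1,2))$ with $0\le\vartheta\le1$, and let
\[
V_0(x)=\sigma\,\vartheta(|x|/R)\,(1-\sin2|x|),\qquad\sigma=R^{-3/2},\qquad\text{so that}\quad g_0\asymp\sigma R^3 .
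\]
Let $\hg_0=1_{|p|\le1}$, $\rho_0=4\pi/3$ and $\Gamma_0=(\gamma_0,0)$. The function $X=2\widehat{V_0\gamma_0}$ is radial, and
\[
X(k)=\frac4\pi\int_0^\infty V_0(r)\,(\sin r-r\cos r)\,\frac{\sin kr}{kr^2}\dd r .
\]
Averaging over the oscillations gives $X(1)=\frac\sigma\pi\int\vartheta(t)\,t^{-1}\dd t+O(\sigma/R)\asymp\sigma$. Moreover $|X(k)|+k|X'(k)|\lesssim\sigma R$, so $|X(k)-X(1)|\lesssim R^{-1/2}|k-1|$. The function $\widehat{V_1\gamma_0}$ and its gradient are $o(1)$ uniformly, since $(1+|x|)\gamma_0$ is bounded. We choose $\mu$ so that the dispersion relation $\xi_0$ of $\Gamma_0$ vanishes at $|p|=1$. Then
\[
\mu=1+2g\rho_0-X(1)+o(1),\qquad\xi_0=p^2-1+X(1)-X(|p|)+o(1),
\]
and $\xi_0=(p^2-1)(1+O(R^{-1/2}))$ for small $\epsilon$. Finally, we set $\nu=1-X(1)/2$ and $\nu'=1-3X(1)/4$.

\emph{Zero temperature.} For any state let $\delta=\hg-\hg_0$, with inverse Fourier transform $\check\delta$. Then $|\delta|\ge\delta^2+|\ha|^2$, and
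\[
\F_0(\Gamma)-\F_0(\Gamma_0)=\int|\xi_0||\delta|+\int V|\alpha|^2+g\Big(\int\delta\Big)^2-\int V|\check\delta|^2 .
\]
Since $X(k)\to0$ as $k\to\infty$, there is $R'\ge2$, independent of $\epsilon$, with
\[
0\le L:=(p^2-\nu')\big(1-\chi(p/R')\big)\le\xi_0\,1_{|p|>2}.
\]
Here $b=L-p^2+\nu'$ lies in $C_c^\infty$. With constants depending on $R$, we therefore have $|\langle y_2,by_1\rangle|\lesssim\epsilon^{3/2}\|y_2\|\,\|v^{1/2}y_1\|$ and $|\langle y_2,by_2\rangle|\lesssim\epsilon^3\|y_2\|^2$. Since $\nu>0$ and $|y|\ge|y_1|$, \eqref{mol} shows that $L+V_\epsilon+\epsilon v\ge0$ for small $\epsilon$. Hence
\begin{equation}\label{high}
\int_{|p|>2}|\xi_0||\delta|+\int V|\alpha|^2\ge\int_{|p|>2}\delta^2 .
\end{equation}

To bound the exchange term, write $\delta=\delta_1+\delta_2$, where $\delta_1$ is the restriction to $\frac12\le|p|\le2$. Clearly $\int V_0|\check\delta_2|^2\le2\sigma\|\delta_2\|^2$. Let $A(\omega)=\int|\delta_1(r\omega)|\dd r$. Since $|\delta|\le1$, we have $A^2\le4\int|r-1||\delta_1|\dd r$. From $V_0\lesssim\sigma\ee^{-x^2/R^2}$ and Schur's test we get
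\[
\int V_0|\check\delta_1|^2\lesssim\sigma R^3\iint\ee^{-R^2|\omega-\omega'|^2/16}A(\omega)A(\omega')\dd\omega\dd\omega'\lesssim\sigma R\int|\xi_0||\delta_1| .
\]
As $\sigma R=R^{-1/2}$, these bounds and \eqref{high} give, for large $R$,
\[
\F_0(\Gamma)-\F_0(\Gamma_0)\ge\frac12\int_{|p|\le2}|\xi_0||\delta|+g\Big(\int\delta\Big)^2-o(1)\|\delta\|_1^2 .
\]
The first term is at least $c(\int_{|p|\le2}|\delta|)^2$, again because $|\delta|\le1$. Since $\delta\ge0$ for $|p|>2$, the right side is at least $c\|\delta\|_1^2$ for small $\epsilon$. So $\Gamma_0$ is the unique minimizer.

\emph{Positive temperature.} Let $T=R^{-7/8}$, so that $T^2\ll\sigma\ll T$ and $TR\gg1$. Let $e(\rho)$ be the minimum of $\int p^2\hg-TS$ over states with $\alpha=0$ and density $\rho$. At $\rho_0$ it is attained at $\hg_*=f(p^2-\nu_*)$, where $\nu_*=e'(\rho_0)=1+O(T^2)$. Near $\rho_0$ we have $e''\lesssim1$. Since $|x|^k|\gamma_*(x)|\le C_kT^{-k}$ for every $k$, the integral $\int V_0|\gamma_*|^2$ decays faster than any power of $R$.

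Put $F_*=e(\rho_0)-\mu\rho_0+g\rho_0^2$. Consider a state with $\alpha=0$, and let $\delta=\hg-\hg_*$ and $t=\int\delta$. Since $-s_0''\ge4$,
\[
\F_T(\Gamma)\ge F_*+(\nu_*-\mu+2g\rho_0)\,t+gt^2+(2T-4\sigma)\|\delta\|^2-2\int V_0|\gamma_*|^2-o(1)(1+t^2).
\]
The coefficient of $t$ is $O(\sigma)$. Every normal state therefore has $\F_T\ge F_*-C\sigma R^{-3}$ for small $\epsilon$. On the other hand, apply \eqref{moltrial} with the free Fermi gas of density $\rho_0-n$. This gives
\[
\min\F_T\le F_*-(\nu_*-\nu)n+Cn^2+o(1).
\]
Since $\nu_*-\nu\gtrsim\sigma$, the choice $n=c\sigma$ yields $\min\F_T\le F_*-c\sigma^2+o(1)$. As $\sigma^2\gg\sigma R^{-3}$, the system is superfluid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(ii)]
Let $\mu=1$ and $\nu=-\frac12$. Let $V_0$ be supported in $\ell/2<|x|<\ell$, with $g_0$ a large constant independent of $\ell$. Then $p^2+V\ge-\frac12$ and $W\ge g_0-o(1)$. So Assumption~\ref{asm} and (R) hold, with $M$ independent of $\ell$.

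Every state with $\alpha=0$ satisfies
\[
\F_T\ge-CT^{5/2}-\rho+\tfrac12(g_0-o(1))\rho^2\ge-CT^{5/2}-\frac1{2g_0}-o(1).
\]
By \eqref{moltrial} with $\gamma_0=0$ and $n=3/(4g_0)$, we have $\min\F_T\le-9/(16g_0)+o(1)$. Hence the system is superfluid at a small $T>0$ independent of $\ell$.

The density of the normal state satisfies $g\rho>\frac45$. Otherwise \eqref{normal} would give $\hg_T\ge\frac12$ for $p^2\le\frac1{10}$, which is incompatible with $g\rho\le\frac45$ for large $g_0$. Write $K_T=p^2-\nu'+b$, where
\[
\nu'=1-2g\rho<-\tfrac35,\qquad b=K_T-\xi_T-2\widehat{V\gamma_T}.
\]
Since $\xi_T\ge p^2-1$, we have $|b|\le b_0+o(1)$, where $b_0$ is bounded, independent of $\epsilon$, and vanishes at infinity. Together with $\|\hat y_2\|_\infty\lesssim\epsilon^{3/2}\|y_2\|$, this gives $\|by_2\|=o(1)\|y_2\|$. By Sobolev's inequality, $\langle y_1,\tilde\chi y_1\rangle\lesssim\epsilon^2\|\nabla y_1\|^2$. Finally, $K_T\gtrsim1+p^2$. Thus \eqref{mol} yields $\langle y,(K_T+V)y\rangle\gtrsim\|y_1\|^2+\|y_2\|^2$ for small $\epsilon$, so $\lambda(T)>0$.
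\end{proof}

\appendix

\section{Examples of Short-Range Potentials}\label{app:ex}

Let $\psi_0>0$ be smooth and radial, and equal to $(4\pi|x|)^{-1}$ for $|x|\ge1$. Put $\psi_1=\psi_0\ee^{A\chi(2x)}$ and $U=\nabla^2\psi_1/\psi_1$. Then $U$ is supported in the unit ball and equals $A^2|\nabla(\chi(2x))|^2+O(A)$. We fix $A$ so large that
\[
\|U\|_1\le\frac32\int U,\qquad r_1:=8\pi\int_{|x|\le1}\big((4\pi|x|)^{-2}-\psi_1^2\big)<0 .
\]
Given $1/a\in\R$ and small $\ell$, let $U_\ell=\nabla^2\psi_1/(\psi_1-\ell/(4\pi a))$ on the unit ball and $U_\ell=0$ outside. Define $V(x)=\ell^{-2}U_\ell(x/\ell)$. Since $\|U_\ell-U\|_\infty=O(\ell)$, conditions (V1) and (V2) hold, and $g=O(\ell)$. The function $\psi=\ell^{-1}\psi_1(x/\ell)-(4\pi a)^{-1}$ solves \eqref{psi}. So $V$ has scattering length $a$, and $r_e=\ell r_1$ by Plancherel's theorem.

To check (V3), let $\phi$ be the radial solution of ${\rm div}(\psi_1^2\nabla\phi)=\psi_1^2\,1_{|x|\le1}$ that is regular at the origin. Its gradient is bounded. The ground state representation with the positive function $\psi_1\ee^{-t\phi}$ gives
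\[
p^2+U+t^2|\nabla\phi|^2\ge t\,1_{|x|\le1}\qquad(t>0).
\]
Taking for $t$ a large multiple of $\ell$, we obtain $p^2+U_\ell+C\ell^2\ge\ell|U_\ell|$. This implies $p^2+U_\ell+C\ell^2\ge\ell p^2/2$. After rescaling,
\[
p^2+V+C\ge\ell p^2/2\ge w/(2\ell),
\]
which is (V3) with $\eta=2\ell$. For fixed $\mu>0$ we have $\mu-\nu_c=O(\ell)$, so \eqref{shift} shows that $(T_c-T_c^0)/\ell$ has a positive limit as $\ell\to0$.

\section{The Definition of $T_c^0$}\label{app:contact}

The argument follows \cite[Appendix B]{BHS}, where $a<0$. Let $|\mu|,|1/a|\le M$ and $0\le g\le M$, and abbreviate $m=m[K^0_{T,\nu,d}]$. For $T+d>0$, the functions $m$ and $\rho^0$ and their derivatives in $\nu$ and $d$ are jointly continuous. For $T>0$ they are smooth. Pointwise monotonicity of the integrands gives $\partial_\nu\rho^0>0$, $\partial_dm<0$ and, for $T>0$, $\partial_Tm<0$. Each of $\partial_\nu m$, $\partial_d\rho^0$ and (for $T>0$) $\partial_T\rho^0$ is the integral of an odd function of $p^2-\nu$ that is positive on the positive axis. These three derivatives are positive, because the density of states of $p^2$ is increasing.

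Hence $\nu(T,d)$ is well defined and non-increasing in both variables. Moreover $\partial_d\mm<0$ for $T+d>0$, and $\partial_T\mm<0$ for $T>0$. By continuity, these derivatives are bounded, and bounded away from zero, on compact subsets of the respective regions, uniformly in the parameters. Since $\nu(T,d)\le M$, we also have $\mm\to-\infty$ uniformly as $T+d\to\infty$.

Let $(T,d)\to(0,0)$. If $\mu>0$, then $\nu(T,d)$ has a positive limit, and $\mm\to+\infty$ by Fatou's lemma. If $\mu\le0$, then $\nu(T,d)\to\mu$. In this case $0\le K^0_{T,\nu,d}-(p^2-\nu)\le\sqrt d+2T$, so $\mm\to(1/a-\sqrt{-\mu})/(4\pi)$. If the limit of $\mm$ is positive, we define $T_c^0$ as the unique zero of $\mm(\cdot,0)$. Otherwise we set $T_c^0=0$. The properties stated before Theorem~\ref{thm:gap} follow, and so does $T_c^0\lesssim1$.

Finally, consider the set of $(\mu,g,1/a,T)$ with $T_c^0\ge1/M$ and $0\le T\le T_c^0/2$. It is compact, being defined by $\mm(\max\{2T,1/M\},0)\ge0$. For $e>0$, the quantity $m[K^0_{T,\nu(T,0),0}+e]+1/(4\pi a)$ is continuous on this set. As $e\downarrow0$, it increases to $\mm(T,0)\in(0,\infty]$. By compactness there is $e_0>0$, depending only on $M$, such that on the whole set
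\begin{equation}\label{e0}
m\big[K^0_{T,\nu(T,0),0}+e_0\big]+\frac1{4\pi a}\ge e_0 .
\end{equation}

\end{document}
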